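# Brown representability for space-valued functors in one inductive step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chorny proved that a small contravariant homotopy functor from spaces to spaces is weakly equivalent to a representable functor if it takes coproducts to homotopy products and homotopy pushouts to homotopy pullbacks. We give a complete one-page proof that does not use smallness. It combines a comparison map of Goodwillie with one observation: the graph of a partial map without periodic points is a forest. This makes attaching cells and passing to an infinite union the same step. We also give a direct construction of Chorny's localized model structures.

## 1. Introduction

A *space* is a simplicial set, and $\mathcal S$ is the category of spaces. We write $\operatorname{Map}$ for the simplicial mapping space, $R_Y=\operatorname{Map}(-,Y)$, and $Z\to\widehat Z$ for a functorial Kan replacement. A functor $F\colon\mathcal S^{\mathrm{op}}\to\mathcal S$ is *cohomological* if it satisfies the following conditions.

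* **(H)** $F$ preserves weak equivalences.
* **(W)** $F$ takes coproducts to homotopy products. That is, $F(\coprod_i X_i)\to\prod_i\widehat{F(X_i)}$ is a weak equivalence for every set-indexed family, including the empty one.
* **(MV)** $F$ takes homotopy pushout squares to homotopy pullback squares.

**Theorem 1.** *Let $F$ be a simplicial cohomological functor, and let $j\colon F(*)\to Y$ be a weak equivalence to a Kan complex. Then there is a simplicial natural transformation $q\colon F\to R_Y$ that is a weak equivalence at every space.*

A *small* functor is a small weighted colimit of representables, so it is simplicial. Taking $Y=\widehat{F(*)}$ therefore gives the main theorem of Chorny [C, Theorem 4.1].

### Previous proofs

Chorny localizes the model category of small functors. He then rearranges a transfinite cell decomposition of a functor into countably many stages and replaces each stage by a representable functor [C, §§2–3].

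The simplest previous argument I know is due to Goodwillie and is outlined in [C, Remark 4.3]. It defines $q$ from the simplicial structure of $F$, does not use smallness, and appeals to a cellular induction like that of [C, Proposition 3.4]. That induction has three parts:

1. an induction for the spheres $\partial\Delta^n$;
2. an induction over cell attachments;
3. a limit step, which passes to a sequential homotopy colimit and rewrites the resulting telescope as a homotopy pushout.

Related arguments for spectrum-valued functors appear in [WW] and [CK, Appendix]. The theorems of Jardine [J] and Blanc–Chorny [BC] apply to more general categories, but assume that all homotopy colimits go to homotopy limits. The $\infty$-categorical form of Theorem 1 follows from [L, Proposition 4.4.2.7 and Theorem 5.1.5.6], where the cellular work is contained in the first cited result.

### What is new

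We keep Goodwillie's map and his strategy of building up from the point. We replace steps 1–3 by **one induction with one inductive step**, valid in finite and infinite dimension alike. Every nonempty space is the quotient of a coproduct of simplices and lower-dimensional spaces by a partial map without periodic points. Lemma 2 shows that every such quotient is a homotopy quotient.

The proof thus applies (MV) to a single kind of square. It needs no sphere lemma, no towers or homotopy inverse limits, and no model structure on functors.

Compared with Chorny's proof, this removes nearly all of the machinery. Compared with Goodwillie's outline, the gain is more modest: the strategy is the same, but one argument replaces three. Absorbing step 1 into step 2 by induction on dimension is standard, and in infinite dimension our mapping torus is Milnor's telescope [M]. Lemma 2 is elementary and may be folklore. What I have not seen is its use to merge step 3 with the others.

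Section 3 contains the whole proof of Theorem 1. Sections 4 and 5 give complements. No result of [C] is used.

## 2. Standard facts

We use the following textbook facts; see [GJ, Chapters I, II and IV]. As usual, a homotopy pushout is computed by replacing one leg by a monomorphism.

* **(S1)** A space $X$ is the union of its skeleta. If $N$ is its set of nondegenerate $d$-simplices, then $\operatorname{sk}_dX$ is the pushout of $\operatorname{sk}_{d-1}X\leftarrow N\times\partial\Delta^d\to N\times\Delta^d$.
* **(S2)** A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals.
* **(S3)** Homotopy products and homotopy pullbacks preserve objectwise weak equivalences of diagrams.
* **(S4)** If $Y$ is a Kan complex, then $R_Y$ is cohomological. Indeed, it preserves weak equivalences, takes colimits to limits, and takes monomorphisms to Kan fibrations.

## 3. The proof

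Let $i\colon A\hookrightarrow B$ be the inclusion of a subspace, and let $s\colon A\to B$ be any map. We regard $s$ as a partial self-map of $B$. Call it *aperiodic* if there is no simplex $a$ and no $m\ge1$ for which $s^m(a)$ is defined and equal to $a$. Write $B/s$ for the coequalizer of $i$ and $s$.

**Lemma 2.** *If $s$ is aperiodic, then the following square is a homotopy pushout, where $\nabla$ is the fold map.*

$$
\begin{array}{ccc}
A\sqcup A&\xrightarrow{\ (i,s)\ }&B\\
{\scriptstyle\nabla}\big\downarrow&&\big\downarrow\\
A&\longrightarrow&B/s
\end{array}
$$

*Proof.* Replace $\nabla$ by the inclusion $A\times\partial\Delta^1\to A\times\Delta^1$. We must show that the projection from the mapping torus
$$T=B\cup_{A\times\partial\Delta^1}(A\times\Delta^1)\longrightarrow B/s$$
is a weak equivalence.

Let $\Gamma_k$ be the graph with vertex set $B_k$ and one edge $a\to s(a)$ for each $a\in A_k$. As a simplicial set,
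$$\Gamma_k=B_k\cup_{A_k\times\partial\Delta^1}(A_k\times\Delta^1).$$
Thus $T$ is the diagonal of $[k]\mapsto\Gamma_k$, and $\pi_0\Gamma_k=(B/s)_k$.

Suppose that the underlying undirected graph of $\Gamma_k$ contains a cycle, possibly a loop or a pair of parallel edges. A cycle has as many edges as vertices, and distinct edges of $\Gamma_k$ have distinct sources. So every vertex of the cycle is the source of an edge of the cycle. Then $s$ maps this finite nonempty set of vertices into itself and has a periodic point, a contradiction.

Hence $\Gamma_k$ is a forest, and $\Gamma_k\to\pi_0\Gamma_k$ is a weak equivalence. Now apply (S2). ∎

*Proof of Theorem 1.* Since $F$ is simplicial and $X=\operatorname{Map}(*,X)$, there is a map
$$F(X)\times X\longrightarrow Y,\qquad (u,x)\longmapsto j(x^*u).$$
Let $q_X\colon F(X)\to\operatorname{Map}(X,Y)$ be its adjoint. The identity $x^*(f^*u)=(fx)^*u$ shows that $q$ is simplicially natural, and $q_*=j$.

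Call $X$ *good* if $q_X$ is a weak equivalence. Both $F$ and $R_Y$ are cohomological. The point is good, so every $\Delta^d$ is good by (H). Coproducts of good spaces are good by (W) and (S3). In particular, $\emptyset$ is good.

We prove that every space $X$ is good by induction on its dimension $d$, which lies in the well-ordered set $\{-1<0<1<\dots<\infty\}$. The case $d=-1$ is $X=\emptyset$. For $d\ge 0$, define $A\subseteq B$ and $s$ as follows, with $N$ as in (S1).

| | $B$ | $A$ | $s$ |
|---|---|---|---|
| $d<\infty$ | $\operatorname{sk}_{d-1}X\sqcup(N\times\Delta^d)$ | $N\times\partial\Delta^d$ | the attaching map to $\operatorname{sk}_{d-1}X$ |
| $d=\infty$ | $\coprod_{n\ge0}\operatorname{sk}_nX$ | $B$ | the inclusion of each summand in the next |

By (S1), $X=B/s$. The map $s$ is aperiodic: in the first row its image misses $A$, and in the second it raises the index $n$.

The spaces $A$, $B$ and $A\sqcup A$ are coproducts of standard simplices and spaces of dimension less than $d$, so they are good. By Lemma 2, (MV) and (S3), $X$ is good. ∎

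## 4. Two complements

The same proof gives Chorny's second representability theorem [C, Theorem 4.9].

**Corollary 3.** *Let $F$ be a contravariant simplicial functor from finite spaces to spaces that satisfies (MV) and has $F(\emptyset)\simeq *$. Then $q_X\colon F(X)\to\operatorname{Map}(X,\widehat{F(*)})$ is a weak equivalence for every finite $X$.*

*Proof.* If $f\colon X\to X'$ is a weak equivalence, then completing $X\xleftarrow{=}X\xrightarrow{=}X$ by two copies of $f$ gives a homotopy pushout square. Applying (MV) gives (H). Applying (MV) to the pushout of $X\leftarrow\emptyset\to X'$ gives (W) for finite families. For finite $X$, the proof of Theorem 1 uses only finite spaces and finite coproducts. ∎

The enrichment can also be dropped, by a device of Waldhausen in the contravariant form used in [MM, §3].

**Corollary 4.** *Every cohomological functor $F$, simplicial or not, admits a natural weak equivalence $F\to R_Y$, where $Y$ is a Kan complex weakly equivalent to $F(*)$.*

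*Proof.* Let $F'(X)$ be the diagonal of $[n]\mapsto F(X\times\Delta^n)$. The projections $X\times\Delta^n\to X$ induce a map $F\to F'$, which is an objectwise weak equivalence by (H) and (S2). Hence $F'$ is cohomological.

An $n$-simplex $f\colon X'\times\Delta^n\to X$ of $\operatorname{Map}(X',X)$ acts on $F'(X)_n=F(X\times\Delta^n)_n$ by restriction along
$$(f,\mathrm{pr})\colon X'\times\Delta^n\to X\times\Delta^n.$$
This action respects identities, composition and simplicial operators, so $F'$ is simplicial. Apply Theorem 1 to $F'$. ∎

## 5. The localized model structures

Chorny's longer route has a further benefit: it exhibits the cohomological functors as the fibrant objects of a model category [C, Theorem 2.8 and Remark 4.3]. We now recover this as well.

We take the following setting from [CD].

* The category $\mathcal P$ of small functors $\mathcal S^{\mathrm{op}}\to\mathcal S$ is a simplicial model category with objectwise weak equivalences and fibrations.
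* Let $\mathcal E$ be the category of maps of spaces. The formula $D^{\mathcal O}(X)=\operatorname{Map}((X\to *),D)$ defines a functor $\mathcal E\to\mathcal P$, which has a left adjoint $|-|$.
* The category $\mathcal E$ has a model structure in which $f$ is a weak equivalence or a fibration exactly when $f^{\mathcal O}$ is one.

The functor $\operatorname{ev}\colon\mathcal P\to\mathcal S$, $G\mapsto G(*)$, has right adjoint $Z\mapsto R_Z$. Indeed, simplicial transformations $\alpha\colon G\to R_Z$ correspond to maps $\alpha_*\colon G(*)\to Z$ by the formula that defines $q$. The domain functor $L\colon\mathcal E\to\mathcal S$ has right adjoint $Z\mapsto(Z\to *)$. Call a map in $\mathcal P$ or $\mathcal E$ a *local equivalence* if $\operatorname{ev}$ or $L$, respectively, sends it to a weak equivalence.

**Theorem 5** (Chorny). *Each of $\mathcal P$ and $\mathcal E$ has a model structure with its original cofibrations and with the local equivalences as weak equivalences. For these structures, $\operatorname{ev}$, $L$ and $|-|$ are left Quillen equivalences. The fibrant objects of $\mathcal P$ are exactly the small cohomological functors with values in Kan complexes.*

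The pullback factorization below is familiar from [BF] and [CHK]. Using it directly avoids both the Bousfield–Friedlander theorem and the theorem of [CD] that $|-|$ is a Quillen equivalence before localization.

*Proof.* Let $e$ be $\operatorname{ev}$ or $L$, and let $r$ be its right adjoint. In both cases:

* $e$ preserves pullbacks and the original weak equivalences;
* $r$ preserves trivial fibrations, so $e$ preserves cofibrations;
* the counit $er\to\mathrm{id}$ is an isomorphism.

Define a *local fibration* to be a map with the right lifting property against all cofibrations that are local equivalences. The original trivial fibrations are local fibrations. By adjunction, $r$ sends Kan fibrations to local fibrations.

*The model structure.* Given $f\colon G\to H$, factor $ef$ as a weak equivalence $eG\to Z$ followed by a Kan fibration $Z\to eH$. Then $f$ factors as
$$G\longrightarrow P=H\times_{reH}rZ\longrightarrow H.$$
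The second map is a pullback of a local fibration, so it is one. The first is a local equivalence, since $eP\cong Z$. Factor $G\to P$ as a cofibration followed by an original trivial fibration. This writes $f$ as a cofibration that is a local equivalence, followed by a local fibration.

Now let $f$ be both a local fibration and a local equivalence. Write $f=pc$, with $c$ a cofibration and $p$ an original trivial fibration. Then $c$ is a local equivalence, so $f$ lifts against $c$ and is a retract of $p$. Thus the trivial fibrations are unchanged, which gives the remaining lifting and factorization axioms. The retract and two-out-of-three axioms are immediate.

*The Quillen equivalences.* The functor $e$ is left Quillen. A map $G\to rZ$ is a local equivalence exactly when its adjoint $eG\to erZ\cong Z$ is a weak equivalence. So $e$ is a Quillen equivalence.

Since $(Z\to *)^{\mathcal O}=R_Z$, taking left adjoints gives $L\circ|-|\cong\operatorname{ev}$. Hence $|-|$ preserves local equivalences. It preserves cofibrations because its right adjoint preserves trivial fibrations. It is therefore left Quillen, and it is a Quillen equivalence by the two-out-of-three property of Quillen equivalences [H, Corollary 1.3.15].

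*The fibrant objects.* For $G\in\mathcal P$, the map $q\colon G\to R_{\widehat{G(*)}}$ is a local equivalence with locally fibrant target.

Suppose $G$ is locally fibrant. Then it is fibrant in the original structure, so its values are Kan complexes. The trivial fibrations are unchanged, so by Ken Brown's lemma [H, Lemma 1.1.12] every local equivalence between locally fibrant objects is an objectwise weak equivalence. This applies to $q$, and $G$ is cohomological by (S4).

Conversely, suppose $G$ is cohomological with values in Kan complexes. By Theorem 1, $q$ factors as an original trivial cofibration $G\to G'$ followed by a trivial fibration. Then $G'$ is locally fibrant. Since $G$ is fibrant in the original structure, it is a retract of $G'$, and so it is locally fibrant. ∎

The universal approximation of a small functor $G$ [C, Remark 4.2] follows. Choose a cofibration $\gamma\colon G\to G^{\mathrm c}$ that is a local equivalence with locally fibrant target. The pushout product of $\gamma$ with $\partial\Delta^1\to\Delta^1$ is a cofibration, and evaluation at $*$ shows that it is a local equivalence. Let $H$ be a small cohomological functor with values in Kan complexes. Lifting against these two maps shows that every map $G\to H$ extends over $\gamma$, uniquely up to simplicial homotopy.
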